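# Thermalization of large Vlasov–Poisson plasmas by gravity and a wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the repulsive Vlasov–Poisson system in a horizontally periodic 3D half-space, under gravity and a vertical magnetic field, above a conducting wall of constant temperature. We prove that every bounded weak solution with finite energy which obeys the free energy inequality converges in $L^1$ to an explicit Maxwell–Boltzmann equilibrium. No smallness, symmetry or smoothness is assumed, and the self-consistent field may be much stronger than gravity. For a Maxwellian reservoir, and for a diffusive wall of finite emission capacity, such solutions exist for all bounded data of finite energy. For classical diffuse reflection, boundedness uniformly in time is a hypothesis, which we verify for plane-symmetric data with Maxwellian tails. The key is a Liouville theorem: an entire solution that is Maxwellian on the wall, for both incoming and outgoing velocities, is the equilibrium.

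## Introduction

A wall of fixed temperature can thermalize a collisionless gas, provided the particles reach it. Jin and Kim [JK1] showed that gravity enforces this at an exponential rate when the force is prescribed and $\|\nabla\phi\|_\infty\le g/2$. This paper treats the case where the particles generate the force themselves and no such bound is available.

Let $\Omega=\mathbb T^2\times(0,\infty)$, where $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, and write $x=(x_\parallel,z)$. Fix any $g>0$ and $B=(0,0,B_3)$. We consider
$$\mathsf DF:=\partial_tF+v\cdot\nabla_xF+(v\times B-\nabla\Phi)\cdot\nabla_vF=0,\qquad \Phi=\phi+gz,\tag{0.1}$$
$$-\Delta\phi=\rho:=\int_{\mathbb R^3}F\,dv,\qquad \phi|_{z=0}=0,\tag{0.2}$$
with $\phi$ given by the Green function (1.1). Put $\gamma_\pm=\{z=0,\ \mp v_3>0\}$ and $d\gamma=|v_3|\,dv\,dx_\parallel$. The wall emits a Maxwellian:
$$F=N(t,x_\parallel)\,\mu(v)\ \text{ on }\gamma_-,\qquad \mu(v)=\frac1{2\pi}e^{-|v|^2/2}.\tag{0.3}$$
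The emitted flux $N$ is related to the outgoing flux $J=\int_{v_3<0}F|v_3|\,dv$ by one of three laws, in which $0<K<\infty$:
$$(\mathrm R)\quad N=K,\qquad\qquad(\mathrm D_K)\quad N=\min\{J,K\},\qquad\qquad(\mathrm D)\quad N=J.$$
Law (R) is a thermal reservoir and (D) is diffuse reflection. Under $(\mathrm D_K)$ the wall reflects diffusely up to a capacity $K$ and absorbs the excess.

For each $M\ge0$ there is an equilibrium of mass $M$, namely $F_M=c_M\,\mu\, e^{-\Phi_M}$, where
$$\Phi_M=\phi_M+gz=2\log\Big(\cosh\frac{gz}2+\Big(1+\frac Mg\Big)\sinh\frac{gz}2\Big),\qquad \sqrt{2\pi}\,c_M=gM+\frac{M^2}2 .$$

**Main Theorem.** Set $\mathcal E(F)=\iint(1+|v|^2+z)F\,dx\,dv$. The free energy and its dissipation are
$$\mathcal H_K(F)=\iint F\Big(\log\frac F{K\mu}-1+gz\Big)dx\,dv+\frac12\int|\nabla\phi|^2dx,\qquad \mathcal D=\int_{\gamma_+}\Big(F\log\frac F{N\mu}-F+N\mu\Big)d\gamma .$$

**Definition 1.** A *bounded weak solution* is a distributional solution $F\ge0$ of (0.1)–(0.2) on $t\ge0$ with $\sup_t(\|F(t)\|_\infty+\mathcal E(F(t)))<\infty$, whose traces satisfy (0.3) and the chosen wall law, and such that
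$$\mathcal H_K(F(t))+\int_0^t\mathcal D\,ds\le\mathcal H_K(F_0)\qquad\text{for all }t\geq0.\tag{0.4}$$
Under (D) mass is conserved, so the value of $K$ in (0.4) does not matter.

**Theorem 1.** Let $0\le F_0\in L^\infty$ with $\mathcal E(F_0)<\infty$. For (R) and $(\mathrm D_K)$ there is a bounded weak solution with datum $F_0$. The same holds for (D) if $F_0$ is independent of $x_\parallel$ and $F_0\le Ce^{-\epsilon(|v|^2+z)}$ for some $\epsilon>0$.

**Theorem 2.** For each of the three laws, every bounded weak solution satisfies
$$\|F(t)-F_M\|_{L^p}+\|\nabla\phi(t)-\nabla\phi_M\|_{L^2}\longrightarrow0\qquad(t\to\infty,\ \ 1\le p<\infty).$$
Let $M_0$ be the initial mass. Under (R), $M$ is determined by $c_M=K$. Under (D), $M=M_0$. Under $(\mathrm D_K)$, $M$ is the limit of the mass, and for $K>1$,
$$0\le M_0-M\le\frac{\mathcal H_1(F_0)+\sqrt{2\pi}/g}{\log K}.\tag{0.5}$$

Theorem 2 rests on the following rigidity statement.

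**Theorem 3.** Let $F$ solve (0.1)–(0.2) for all $t\in\mathbb R$, with $0\le F\le A$ and $\mathcal E(F(t))\le A$. Suppose that its trace on the wall is $N(t,x_\parallel)\mu(v)$ for almost all $v\in\mathbb R^3$, of both signs of $v_3$. Then $F\equiv F_M$ and $N\equiv c_M$ for some $M\ge0$.

**Remark 1.** For (R) and $(\mathrm D_K)$ the result is unconditional: the uniform bounds in Definition 1 follow from the maximum principle and (0.4). For (D) without symmetry we do not prove the uniform $L^\infty$ bound. In particular, the proof does not cover renormalized solutions of the kind constructed by Mischler [M2]. We claim neither a rate nor uniqueness of weak solutions, and, unlike [JK1], we take the wall isothermal.

Linear relaxation by a diffusive wall is studied in [AG, Be, JK1]. For the nonlinear problem with gravity, Kim [K] proved exponential stability of steady states with prescribed inflow, for small perturbations and fields dominated by gravity. This was extended to relativistic and electromagnetic models in [JK2, JaK]. Landau damping [MV] is also perturbative.

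The closest work on large data is that of Ben Abdallah and Dolbeault [BD1, BD2]. They used relative entropy to reduce the long-time problem in a bounded domain to an overdetermined problem, with the trace prescribed on the whole phase boundary. Without collisions, they solved that problem in dimension one under strong regularity assumptions. Our reduction of Theorem 2 to Theorem 3 follows their idea. Theorem 3 solves the overdetermined problem in the present three-dimensional geometry, at the regularity of weak solutions. We know of no earlier result of this kind.

**Difficulties and Ideas.** Dissipation occurs only at the wall, so it does not see particles trapped by their own field. In other settings such particles produce infinite families of steady states [BGK, W]. Here the field is only known to lie in $W^{1,5/3}_{\rm loc}$, and it may point upward. We prove Theorem 3 by propagating equilibrium upward from the wall, one layer at a time.

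1. If the plasma is in equilibrium below height $a$, then the electric force at height $a$ points downward, whatever lies above. This follows from a reflection argument, as in the moving plane method [GNN].
2. Just above $a$, particles can still push one another upward. By action and reaction, this interaction has a favourable sign against a decreasing weight. That sign lets us run a De Giorgi iteration, which bounds the density in a thin layer.
3. Very short flights from the wall to the wall show that $N$ is constant and that $\partial_t\phi$ has zero Cauchy data.
4. A Carleman estimate for $\partial_t\phi$, coupled to a virial estimate for $F$, carries equilibrium into the layer.

To obtain strong convergence we must also exclude persistent oscillations of $N$. For this we use maximal function estimates along trajectories, in the manner of Crippa and De Lellis [CD].

## 1. Background

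### 1.1. The field and the traces

The fundamental solution of $-\Delta$ on $\mathbb T^2\times\mathbb R$ is
$$\Gamma(x)=-\frac{|z|}2+\sum_{k\in2\pi\mathbb Z^2\setminus\{0\}}\frac{e^{ik\cdot x_\parallel-|k||z|}}{2|k|}.$$
With $\bar y=(y_\parallel,-y_3)$, we define
$$\phi(x)=\int_\Omega\mathcal G(x,y)\rho(y)\,dy\ge0,\qquad\mathcal G(x,y)=\Gamma(x-y)-\Gamma(x-\bar y).\tag{1.1}$$
Since $-2\operatorname{sign}(z)\partial_z\Gamma$ is the periodic Poisson kernel,
$$z\,\partial_z\Gamma\le0,\qquad\int_{\mathbb T^2}|\partial_z\Gamma|\,dx_\parallel=\frac12,\qquad|\nabla^k\Gamma(x)|\lesssim1+|x|^{-1-k}\quad(k\ge1).\tag{1.2}$$

Suppose $0\le F\le A$ and $\mathcal E(F)\le A$, and put $j=\int vF\,dv$. Interpolation and elliptic estimates give bounds for
$$\rho\in L^1\cap L^{5/3},\qquad j\in L^1,\qquad\nabla\phi\in L^2\cap(L^\infty+L^{15/4}),\qquad\nabla^2\phi\in L^{5/3}_{\rm loc}(\bar\Omega).\tag{1.3}$$
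In particular $\rho|\nabla\Phi|$ and $\rho(x)\rho(y)|x-y|^{-2}$ are integrable.

On this class the map $\rho\mapsto\nabla\phi\in L^2(\Omega)$ is compact. Indeed, the part of $\rho$ above height $L$ is small in $L^{6/5}$, and it contributes $O(L^{-1/2})$ to the $L^2$ norm of the horizontal mean of $\nabla\phi$.

Because $\mathcal G$ vanishes on the wall, the continuity equation gives
$$\partial_t\phi(t,x)=\int_\Omega\nabla_y\mathcal G(x,y)\cdot j(t,y)\,dy,\qquad\Delta\partial_t\phi=\operatorname{div}j.\tag{1.4}$$

**Lemma 1** ([DL1, M1, Bo]). Let $\nabla\phi\in L^1_{\rm loc}(dt;W^{1,1}_{\rm loc}(\bar\Omega))$, $u\in L^\infty_{\rm loc}$ and $\mathsf Du=S\in L^1_{\rm loc}$. Then $u$ is continuous in time with values in $L^1_{\rm loc}$. It has a locally bounded trace on the wall such that, for compactly supported Lipschitz $\chi$,
$$\int(u\,\mathsf D\chi+S\chi)\,dt\,dx\,dv+\int_{z=0}u\chi v_3\,dt\,dx_\parallel\,dv=0.\tag{1.5}$$
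If $\beta$ is Lipschitz and piecewise $C^1$, then $\mathsf D\beta(u)=\beta'(u)S$, and the trace of $\beta(u)$ is $\beta$ of the trace.

It follows that products of bounded solutions of $\mathsf Du=0$ are solutions. By (1.5), weak-$*$ limits of solutions and of their traces solve the limit problem whenever the fields converge in $L^1_{\rm loc}$. If $|u|\lesssim F$ with $F$ as in (1.3), test functions of linear growth in $v$ are allowed.

### 1.2. The wall problem with a given field

Assume also that $\nabla\phi\in L^\infty_t(L^\infty+L^3)$. A solution $0\le u\in L^\infty_t(L^1\cap L^\infty)$ of $\mathsf Du=0$ with integrable incoming flux satisfies
$$\iint u(t)+\int_0^t\!\!\int_{\gamma_+}u\,d\gamma\,ds=\iint u(0)+\int_0^t\!\!\int_{\gamma_-}u\,d\gamma\,ds.\tag{1.6}$$
To see this, use cutoffs in $z$ and in $|v|$, and remove the first one first. The error from the second is $O(R^{-1}\int|\nabla\Phi|\rho_R)$, where $\rho_R=\int_{R<|v|<2R}u\,dv$. It tends to zero because $\|\rho_R\|_{3/2}\lesssim R\|\rho_R\|_1^{2/3}$.

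**Lemma 2.** Let $\mathcal N(t,x_\parallel,J)\in[0,K]$ be $1$-Lipschitz in $J$. Let $\nabla\phi_n\to\nabla\phi$ in $L^1_{\rm loc}$, all fields being in the class above. Let $0\le F_n\in L^\infty(0,T;L^1\cap L^\infty)$ solve (0.1) with potential $\phi_n$, a fixed datum $F_0$, and the law $N=\mathcal N(J)$. Then $F_n(t)$ converges in $L^1$ for each $t$, and the traces converge in $L^1(dt\,d\gamma)$. The limit is the unique solution of this class with potential $\phi$.

*Proof.* Applying (1.6) to $F_n$ and to $(F_n-A)_+$, with $A=\max\{\|F_0\|_\infty,K/2\pi\}$, bounds the mass and gives $F_n\le A$. Pass to a subsequence along which all powers of $F_n$ and of its trace converge weakly-$*$.

Identity (1.6) holds for $F_n$ and for its weak limit, and the right-hand sides converge. By lower semicontinuity each term on the left converges separately. Hence no mass and no outgoing flux escapes to infinity.

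Let $u$ be the iterated weak limit of $|F_n-F_m|$, first in $n$ and then in $m$. Approximating $|a-b|$ by polynomials shows that $\mathsf Du=0$ and $u(0)=0$, and that the trace of $u$ is the iterated limit of the traces. Since $|N_n-N_m|\le|J_n-J_m|$,
$$u|_{\gamma_-}\le\mu\int_{v_3<0}u|v_3|\,dv .$$
Now (1.6) gives $u=0$, so the convergence is strong and the wall law passes to the limit. The same argument applied to the absolute difference of two solutions gives uniqueness. ∎

## 2. The existence of weak solutions

This section constructs the solutions of Theorem 1 by a standard regularization, and then bounds the flux in plane symmetry.

**Proof of Theorem 1.** *Step 1: approximation.* Consider (R) or $(\mathrm D_K)$. For a bounded Lipschitz field, the inflow problem is solved by characteristics. The wall law is then obtained by the increasing iteration $N^0=0$, $N^{m+1}=\mathcal N(J^m)$.

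Let $\eta_\varepsilon$ be a radially decreasing mollifier. Replace $\phi$ in (0.1) by $\phi_\varepsilon=\eta_\varepsilon*\eta_\varepsilon*\phi$, where $\phi$ is extended as an odd function of $z$. On $[0,T]$ the mass is at most $M_0+KT$. Hence $\nabla\phi_\varepsilon$ and $\nabla^2\phi_\varepsilon$ are bounded a priori, and so is $\partial_t\nabla\phi_\varepsilon$ by (1.4). Lemma 2 and Schauder's theorem, applied to the field in the topology of locally uniform convergence, give a solution $F^\varepsilon$ on $[0,1/\varepsilon]$.

*Step 2: free energy.* We have $\mathsf D(|v|^2/2+\phi_\varepsilon+gz)=\partial_t\phi_\varepsilon$, and the regularized kernel is symmetric. Let $\mathcal H^\varepsilon_K$ be the free energy with field term $\frac12\int|\nabla\eta_\varepsilon*\phi|^2$. Use (1.5) with truncations of the particle energy and of $F\log F$. This gives
$$\frac d{dt}\mathcal H^\varepsilon_K=\Big(\int_{\gamma_-}-\int_{\gamma_+}\Big)\Big(F\log\frac F{K\mu}-F\Big)d\gamma=-\mathcal D+\int_{\mathbb T^2}(N-J)\log\frac NK\,dx_\parallel .$$
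The last integrand vanishes for both laws.

For every $C$, the function $F\log F+F(|v|^2/4+gz/2-C)$ is bounded below by a negative multiple of $e^{-|v|^2/4-gz/2}$. Therefore $\mathcal E(F^\varepsilon)$ is bounded uniformly in $t$ and $\varepsilon$.

The densities are weakly equicontinuous in time, so the fields converge along a subsequence. Lemma 2 gives strong convergence of $F^\varepsilon$ and its traces, and lower semicontinuity gives (0.4).

*Step 3: plane symmetry.* Use $(\mathrm D_K)$ with $K\ge1$, and carry out Step 1 with fields independent of $x_\parallel$. We drop the index $\varepsilon$. The force $\partial_z\Phi$ lies in $[g,g+M_0]$ and is nonincreasing in $z\geq0$. Since $\mathcal H_K=\mathcal H_1-(\text{mass})\log K$ and the mass is nonincreasing, $\mathcal E$ is bounded independently of $K$. Testing with $v_3$ then gives $\int_t^{t+1}N\,ds\lesssim1$.

Follow the characteristic $(Z,V)$ backward from $(t,0,v)$, where $v_3<0$. The speed $|V_\parallel|$ is constant. If the characteristic reaches time $0$, then $v_3^2\lesssim V_3(0)^2+Z(0)$, so these velocities contribute $O(1)$ to $J(t)$.

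Otherwise it left the wall at a time $t-T$ with vertical speed $u$, and $T\sim u\sim|v_3|$. As $\partial_z^2\Phi\le0$, the variational equation gives $|\partial_{v_3}Z(t-T)|\ge T$. Thus $v_3\mapsto T$ is monotone with $|dT/dv_3|\ge T/u\gtrsim1$. For some $\epsilon'>0$ we obtain
$$J(t)\lesssim1+\int_0^tN(t-T)\,Te^{-\epsilon'T^2}dT\lesssim1,$$
uniformly in $K$ and $\varepsilon$. For large $K$ the solution therefore satisfies (D). ∎

## 3. Pointwise control above an equilibrium layer

In Sections 3–5, $F$ is as in Theorem 3. Call a height $a$ *admissible* if $a=0$, or if $a>0$ and $F=c\mu e^{-\Phi}$ on $\{z<a\}$ for a constant $c\ge0$. For such $a$ we write
$$\zeta=z-a,\qquad S_s=\{0<\zeta<s\}\subset\Omega,\qquad f=\partial_z\Phi,\qquad H=Fe^{\Phi}/\mu,\qquad\alpha=\tfrac34 .$$
Constants may depend on $A,g,B_3,a$, but never on time. The aim of this section is the following regularity result.

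**Proposition 4.** If $a$ is admissible, there is $\delta>0$ with these properties.

(i) $\rho$ and $j$ are bounded on $\{z<a+2\delta\}$. On $\{z\le a+\delta\}$, the functions $\nabla\phi$ and $\partial_t\phi$ are bounded and log-Lipschitz in $x$, and $\nabla\phi$ is $C^\alpha$ in $(t,x)$.

(ii) $f\ge g/2$ on $S_\delta$.

(iii) For almost every $(t,x,v)$ with $x\in S_\delta$, follow the characteristic in the time direction in which its height decreases. It reaches $z=a$ at a time $t_*$ with $|t-t_*|\le2\sqrt{\zeta/g}$, and
$$H(t,x,v)=H_*\exp\int_{t_*}^t\partial_t\phi(s,X(s))\,ds.\tag{3.1}$$
Here $H_*=N(t_*,X_\parallel(t_*))$ if $a=0$, and $H_*=c$ if $a>0$. In particular $H$ is bounded on $S_\delta$.

### 3.1. The sign of the force

**Lemma 3.** For small $s$ and almost every $(t,x)$ with $x\in S_s$,
$$f(t,x)\ge g+\int_{S_s}\partial_z\Gamma(x-y)\rho(t,y)\,dy-Cs^{2/5}.\tag{3.2}$$

*Proof.* Let $a=0$. By (1.2), the image term in (1.1) and the charges above $S_s$ both contribute nonnegatively to $\partial_z\phi$. This gives (3.2).

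Let $a>0$ and $s\le a/2$, and fix $t$. Put $c'=\sqrt{2\pi}\,c$. Let $\phi^0(z)$ minimize
$$\int_0^a\Big(\tfrac12|\partial_z\phi^0|^2+c'e^{-\phi^0-gz}\Big)dz\qquad\text{subject to }\phi^0(0)=0,$$
and extend it as a constant above $a$. Set $\xi=\phi-\phi^0$ and $\sigma=-\Delta\xi$. Then
$$\sigma=c'e^{-gz}\big(e^{-\phi}-e^{-\phi^0}\big)\ \text{ for }z<a,\qquad\sigma=\rho\ \text{ for }z>a.$$
Thus $\sigma\ge0$ where $\xi<0$. Test the equation with the bounded function $\xi_-$; a cutoff at large height can be removed because $\nabla\xi\in L^2$. This yields $\xi\ge0$, and hence $\sigma\le0$ below $a$.

Fix $x\in S_s$, of height $z$, and let $\mathcal G_z$ be the Dirichlet Green function of the slab $\mathbb T^2\times(0,2z)$. The point $x$ lies on the midplane of this slab. There $\xi=\int\mathcal G_z\sigma+h$, where $h$ is harmonic, zero on the bottom and nonnegative on the top.

Compare $h$, and likewise $\mathcal G_z(\cdot,y)$, with its mirror image in the midplane. The maximum principle shows that $\partial_{x_3}h(x)\ge0$, and that $\partial_{x_3}\mathcal G_z(x,y)$ has the sign of $y_3-z$. So the sources below $a$ and those above $a+s$ all contribute nonnegatively:
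$$\partial_z\phi(x)=\partial_z\xi(x)\ge\int_{S_s}\partial_{x_3}\mathcal G_z(x,y)\rho(y)\,dy .$$
The points of $S_s$ are at distance at least $a/2$ from the faces of the slab. Hence the kernel differs from $\partial_z\Gamma(x-y)$ by a bounded function. Finally, $\int_{S_s}\rho\lesssim s^{2/5}$ by (1.3). ∎

### 3.2. The iteration

Choose $b(v)=A_1(1+|v|^2)^{-3}$ with $F\le b$ on the wall and on $\{z<a\}$. With $\kappa=\min\{g,1\}/6$, define
$$G^\sharp=(F-16b)_+,\qquad Y(s)=\sup_t\int_{S_s}\!\int G^\sharp\,dv\,dx,\qquad E_s=\big(|\nabla\Phi|-\kappa s^{-1/2}\big)_+ .$$

**Lemma 4.** For small $s$ and $0<\theta\le\frac12$,
$$Y((1-\theta)s)\lesssim\theta^{-2}\sup_t\int_{S_s}\Big(\min\{E_s,sE_s^2\}+\sqrt s\,E_s\Big)dx.\tag{3.3}$$

*Proof. Step 1: a barrier.* Let
$$w=\frac{\zeta_+}s+\Big(1-\frac{|v_3|}{\sqrt s}\Big)_+,\qquad G=(F-be^w)_+,\qquad\rho_G=\int G\,dv,\qquad d=\Big(\frac g2-f\Big)_+ .$$
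Then $G$ vanishes for $\zeta\le0$, including on the wall, and $be^w\le8b$ on $S_s$. The magnetic term annihilates $b$ and $w$. On $S_s$,
$$v_3\mathsf Dw=|v_3|\Big(\frac{|v_3|}s+\frac f{\sqrt s}\mathbf 1_{|v_3|<\sqrt s}\Big)\ge|v_3|\Big(\frac{|v_3|}{2s}+\frac{3\kappa}{\sqrt s}-\frac d{\sqrt s}\mathbf 1_{|v_3|<\sqrt s}\Big),$$
while $|\mathsf D\log b|\le3|\nabla\Phi|\le3E_s+3\kappa s^{-1/2}$. Since $\mathsf DG=-\mathbf 1_{G>0}\,\mathsf D(be^w)$, we obtain
$$\int v_3\mathsf DG\,dv\le C\int b|v_3|\Big(3E_s-\frac{|v_3|}{2s}\Big)_+dv+C\sqrt s\,d\le C\min\{E_s,sE_s^2\}+C\sqrt s\,d.\tag{3.4}$$
In the last step the integral is $O(\min\{E_s,s^2E_s^3\})$, and a minimum is at most the geometric mean.

*Step 2: action and reaction.* The density $\rho-\rho_G$ is bounded on $S_s$. By (1.2) and Lemma 3, for small $s$,
$$f(x)\ge\frac{3g}4+\int_{S_s}\partial_z\Gamma(x-y)\rho_G(y)\,dy\qquad\text{on }S_s .$$
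Let $\psi=(1-\zeta/s)_+$. Since $\partial_z\Gamma$ is odd and $\psi$ is decreasing,
$$\int\psi\rho_Gf\ge\frac{3g}4\int\psi\rho_G+\frac12\iint_{S_s\times S_s}\big(\psi(x)-\psi(y)\big)\partial_z\Gamma(x-y)\rho_G(x)\rho_G(y)\ge\frac{3g}4\int\psi\rho_G.\tag{3.5}$$
Only charges below $x$ push $x$ upward, and $\psi(x)\le\psi(y)$ for such charges $y$. Integration over horizontal planes therefore gives
$$\int\psi\,d\le\frac s2\int\psi\rho_G.\tag{3.6}$$

*Step 3: the virial estimate.* Fix $t_0$, and put $\omega=\lambda e^{-2\lambda|t-t_0|}$ with $\lambda=\kappa s^{-1/2}$. Then $\int\omega\,dt=1$. Formula (1.5), with test function $\omega\psi v_3$, reads
$$\int\omega\int_{S_s}\!\int G\Big(\frac{v_3^2}s+\psi f\Big)=\int\omega'\iint\psi v_3G+\int\omega\iint\psi v_3\mathsf DG .$$
We have $|\omega'|\psi|v_3|\le\kappa\,\omega\,(\psi+v_3^2/s)$, so the first term on the right can be absorbed. By (3.4)–(3.6), for small $s$,
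$$\mathcal X:=\int\omega\int_{S_s}\!\int G\Big(\psi+\frac{v_3^2}s\Big)\lesssim\sup_t\int_{S_s}\min\{E_s,sE_s^2\}\,dx.\tag{3.7}$$

*Step 4: the bound at each time.* On $S_s$ we have $G^\sharp\le G$, and $G\ge8b$ wherever $G^\sharp>0$. Hence $|\mathsf DG^\sharp|\lesssim s^{-1/2}G+E_sb$.

Let $\chi=\min\{1,(2\psi/\theta-1)_+\}$ and $y(t)=\iint\chi G^\sharp$. The cutoff equals $1$ on $S_{(1-\theta)s}$, is supported where $\psi\ge\theta/2$, and satisfies $|\chi'|\le2/(\theta s)$. Using $|v_3|/\sqrt s\le1+v_3^2/s$, we find
$$y+\sqrt s\,|y'|\lesssim\theta^{-2}\int_{S_s}\!\int G\Big(\psi+\frac{v_3^2}s\Big)+\sqrt s\int_{S_s}E_s .$$
Since $\omega\gtrsim s^{-1/2}$ for $|t-t_0|\le\sqrt s$, we have $y(t_0)\lesssim\int\omega\,(y+\sqrt s|y'|)\,dt$. Together with (3.7), this proves (3.3). ∎

**Proof of Proposition 4.** The $L^{15/4}$ bound in (1.3) gives $\int_{S_s}E_s\lesssim s^{11/8}$ and $\int_{S_s}E_s^2\lesssim s^{7/8}$. By Lemma 4 for small $s$, and by the mass bound otherwise,
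$$Y(s)\lesssim s^{15/8}\qquad\text{for all }s>0.\tag{3.8}$$

Let $\ell$ be small and put $s_k=\ell(1+2^{-k})/2$. We show by induction that
$$Y(s_k)\le\ell^{7/4}16^{-k}.\tag{3.9}$$
The case $k=0$ follows from (3.8). Assume (3.9) up to $k$, and put $s=(s_k+s_{k+1})/2$. The density $\rho^\sharp=\int G^\sharp dv$ vanishes below $a$, and $\rho-\rho^\sharp$ is bounded. Thus
$$|\nabla\Phi(x)|\lesssim1+\int|x-y|^{-2}\rho^\sharp(y)\,dy .$$

Take $x\in S_s$. For $i<k$, the layer $S_{s_i}\setminus S_{s_{i+1}}$ is at distance $\gtrsim2^{-i}\ell$ from $x$. By (3.9), these layers together contribute
$$\lesssim\sum_i4^i\ell^{-2}\ell^{7/4}16^{-i}\lesssim\ell^{-1/4}.$$
By (3.8) and a dyadic decomposition, the region $\zeta>\ell$ contributes $\lesssim\ell^{-1/8}$. Both bounds are much smaller than $\kappa s^{-1/2}$ when $\ell$ is small. Hence
$$E_s\le\big(CI-\tfrac\kappa2s^{-1/2}\big)_+,\qquad I=|\cdot|^{-2}*\big(\rho^\sharp\mathbf 1_{S_{s_k}}\big).$$

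The weak-type bound $|\{I>r\}|\lesssim(Y(s_k)/r)^{3/2}$ gives $\int_{S_s}E_s\lesssim Y(s_k)^{3/2}$. Apply Lemma 4 with $(1-\theta)s=s_{k+1}$, so that $\theta\ge2^{-k-3}$:
$$Y(s_{k+1})\le C4^kY(s_k)^{3/2}\le C\ell^{21/8}16^{-k}\le\ell^{7/4}16^{-k-1}.$$
This proves (3.9) for small $\ell$, chosen independently of $k$. Therefore $F\le16b$ on $\{z<a+\ell/2\}$, and $\rho$ and $j$ are bounded there.

By (1.1), (1.4) and local elliptic estimates, $\nabla\phi$ and $\partial_t\phi$ are log-Lipschitz in $x$ on a smaller layer. Also $\nabla^2\phi$ and $\partial_t\nabla\phi$ lie in $L^\infty_tL^p_x$ there for every $p<\infty$, which gives the Hölder bound. This is (i). Statement (ii) follows from Lemma 3 after decreasing $\delta$.

The characteristics of a bounded log-Lipschitz force form a measure-preserving flow. By (ii), the region $\{x\in S_\delta,\ v_3>0\}$ is entered only through $z=a$. The same is true of $\{x\in S_\delta,\ v_3<0\}$ backward in time. Uniqueness for these inflow problems, which follows from Lemma 1, shows that $F$ is constant along almost every such characteristic. Since $\mathsf D(|v|^2/2+\Phi)=\partial_t\phi$, we obtain (iii). ∎

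## 4. Rigidity of the wall flux

Here $a=0$, and $\delta$ is given by Proposition 4. We extract the information carried by short flights.

**Proposition 5.** $N$ is a constant $c\ge0$. If $c>0$, then $\partial_t\phi$ and $j$, extended by zero to $z<0$, satisfy $\Delta\partial_t\phi=\operatorname{div}j$ on $\{z<\delta\}$.

*Proof. Step 1: test functions.* Write $p=(t,x_\parallel)$, and regard $N$ as a function on $\mathbb R^3$. Fix $p_0$ and let $f_0=f(p_0,0)\ge g/2$. Define
$$u=\sqrt{v_3^2+2f_0z},\qquad p_e=p-\frac{u-v_3}{f_0}\,(1,v_\parallel).$$
The quantities $u$, $p_e$ and $v_\parallel$ are annihilated by $\partial_t+v\cdot\nabla_x-f_0\partial_{v_3}$. For $\vartheta\in C_c^\infty(\mathbb R^3)$, $\eta\in C_c^\infty(\mathbb R^2\times(0,\infty))$ and small $\tau$, set
$$\chi=\vartheta\Big(\frac{p_e-p_0}\tau\Big)\,\eta\Big(v_\parallel,\frac u\tau\Big).$$
On the support of $\chi$ we have $|p-p_0|+|v_3|\lesssim\tau$ and $z\lesssim\tau^2$, so the support has measure $O(\tau^6)$. Also $|\partial_{v_3}\chi|\lesssim\tau^{-1}$ and $|\nabla_{v_\parallel}\chi|\lesssim1$.

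By Proposition 4, $|f-f_0|\lesssim\tau^\alpha$ on this support. Moreover $|\partial_t\phi|\lesssim z^\alpha$, since $\partial_t\phi$ vanishes on the wall. Therefore
$$|\mathsf D\chi|\lesssim\tau^{\alpha-1},\qquad|\partial_t\phi|\lesssim\tau^{2\alpha}\qquad\text{on }\operatorname{supp}\chi .$$

Let $\operatorname{osc}(r)$ be the essential supremum of $|N(p)-N(p')|$ over $|p-p'|\le r$. Let $h_0$ be the mean of $N$ on the ball of radius $\tau$ about $p_0$. By (3.1),
$$|H-h_0|\lesssim\operatorname{osc}(C\tau)+\tau^{1+2\alpha}\qquad\text{on }\operatorname{supp}\chi .$$

*Step 2: $N$ is constant.* Apply (1.5) to $H-h_0$, which satisfies $\mathsf D(H-h_0)=H\partial_t\phi$ and has trace $N-h_0$. In the outgoing part of the wall term, use $p_e$ as the variable of integration. The wall term becomes
$$\iiint\Big[N(p)-N\Big(p+\frac{2u}{f_0}(1,v_\parallel)\Big)\Big]\vartheta\Big(\frac{p-p_0}\tau\Big)\eta\Big(v_\parallel,\frac u\tau\Big)\,u\,du\,dv_\parallel\,dp .$$

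The map $(v_\parallel,u/\tau)\mapsto q=\frac{2u}{\tau f_0}(1,v_\parallel)$ is a diffeomorphism onto the half-space $\{q_0>0\}$. So for any $\nu\in C_c^\infty(\{q_0>0\})$ we may choose $\eta$, with bounds uniform in $p_0$, such that the wall term equals $\tau^5$ times the integral below. The bulk terms are estimated by Step 1, and we obtain
$$\Big|\iint\big[N(p_0+\tau p)-N(p_0+\tau p+\tau q)\big]\vartheta(p)\nu(q)\,dp\,dq\Big|\lesssim\tau^\alpha\operatorname{osc}(C\tau)+\tau^{1+2\alpha}.$$
Take $\nu=\partial_i\nu_0$ with $\int\nu_0=\int\vartheta=1$. The mollification $N_\tau(p_0)=\int N(p_0+\tau q)(\vartheta*\nu_0)(q)\,dq$ then satisfies
$$\|\nabla N_\tau\|_\infty\lesssim\tau^{\alpha-1}\operatorname{osc}(C\tau)+\tau^{2\alpha}.\tag{4.1}$$

Since $N$ is bounded, the right side is $O(\tau^{\alpha-1})$. The Fourier transform of $\vartheta*\nu_0$ does not vanish near the origin. Taking $\tau$ to be a small multiple of $2^{-k}$, we see that the Littlewood–Paley block of $N$ at frequency $2^k$ is $O(2^{-k\alpha})$. Thus $N\in C^\alpha$. Returning to (4.1), we get $\|\nabla N_\tau\|_\infty\lesssim\tau^{2\alpha-1}\to0$. Hence $N\equiv c$.

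*Step 3: the Cauchy data.* Let $c>0$. Now (3.1) gives $|H-c|\lesssim z^{1/2+\alpha}$, so $|j|\lesssim z$ on $S_\delta$. We claim that
$$\partial_t\phi=z\,m(t,x_\parallel)+O(z^2|\log z|),\qquad m\in L^\infty.\tag{4.2}$$

Put $x^0=(x_\parallel,0)$ and $m=\int\partial_z\nabla_y\mathcal G(x^0,y)\cdot j(y)\,dy$. This integral converges absolutely by (1.2). In (1.4), and in $zm$, the region $|y-x^0|\le2z$ contributes $O(z^2)$. Elsewhere, expand the kernel in $z$, noting that it vanishes at $z=0$. The remainder is $O(z^2(1+|y-x^0|^{-4}))$, and its integral against $|j|$ is $O(z^2|\log z|)$. This proves (4.2).

Apply (1.5) to $H-c$, with $\vartheta,\eta\ge0$ fixed and nonzero. There is no wall term, so
$$\Big|\int H\,\partial_t\phi\,\chi\Big|=\Big|\int(H-c)\,\mathsf D\chi\Big|\lesssim\tau^6\,\tau^{1+2\alpha}\,\tau^{\alpha-1}=o(\tau^8).$$
By (4.2), $c\int z\,m\,\chi=o(\tau^8)$. The function $p\mapsto\iint z\chi\,dz\,dv$ is nonnegative, of size $O(\tau^5)$, supported within $C\tau$ of $p_0$, and has integral comparable to $\tau^8$. Hence $m=0$ at each of its Lebesgue points.

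Thus $\partial_t\phi=O(z^2|\log z|)$ and $j=O(z)$. Multiplying test functions in (1.4) by a cutoff at height $\varepsilon\to0$ shows that the equation holds across the wall. ∎

## 5. Propagation of equilibrium

We now move the admissible height to infinity.

**Proof of Theorem 3.** Let $c$ be the constant of Proposition 5. Suppose that $F=c\mu e^{-\Phi}$ on $\{z<a\}$, which is vacuous if $a=0$. We show that this identity extends to a larger height. If $c=0$, this is immediate from (3.1).

Let $c>0$. If $a>0$, then $j=0$ below $a$, and $\mathsf DH=H\partial_t\phi$ gives $\partial_t\phi=0$ there. If $a=0$, use the extension in Proposition 5. In both cases $w:=\partial_t\phi$ and $j$ vanish for $\zeta<0$, and $\Delta w=\operatorname{div}j$ for $\zeta<\delta$.

We may decrease $\delta$ without affecting the constants denoted by $C$ below. Choose a nonincreasing cutoff $\chi(z)$, equal to $1$ for $\zeta\le\delta/2$ and to $0$ for $\zeta\ge\delta$. For $\lambda\ge1/g$, set
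$$\|u\|_\lambda^2=\iint e^{-|t|-2\lambda\zeta}\chi^2|u|^2\,dx\,dt .$$

*Step 1: transport.* Let $U=(H-c)^2\mu e^{-\Phi}$. It vanishes for $\zeta\le0$, including on the wall. Since $H$ is bounded,
$$\mathsf DU=(H^2-c^2)\mu e^{-\Phi}w,\qquad|v_3\mathsf DU|\le\tfrac g8U+Cv_3^2\mu\,w^2 .$$
Test with $e^{-|t|}\Psi v_3$, where $\Psi=\chi^2e^{-2\lambda\zeta}$:
$$\int e^{-|t|}U\big(-\Psi'v_3^2+f\Psi\big)\le\int e^{-|t|}\Psi\big(|v_3|U+|v_3\mathsf DU|\big).$$
Here $-\Psi'\ge2\lambda\Psi$, $f\ge g/2$ and $|v_3|\le g/8+2v_3^2/g$. Moreover $|j|^2\le C\int U\,dv$. It follows that
$$\|j\|_\lambda\le C\Big\|\Big(\int U\,dv\Big)^{1/2}\Big\|_\lambda\le C\|w\|_\lambda.\tag{5.1}$$

*Step 2: a Carleman estimate.* Fix $t$ and take Fourier coefficients in $x_\parallel$. For $k\neq0$, the functions $u_\pm=\hat w\pm(\hat w'-\hat j_3)/|k|$ satisfy
$$u_\pm'=\pm|k|u_\pm+r_\pm,\qquad r_\pm=\hat j_3\pm i\frac k{|k|}\cdot\hat j_\parallel .$$
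For $k=0$, the equation and the vanishing for $\zeta<0$ give $\hat w'=\hat j_3$. We then put $u_\pm=\hat w$ and $r_\pm=\hat j_3$.

The function $y=\chi e^{-\lambda\zeta}u_\pm$ is supported in $0\le\zeta\le\delta$ and solves
$$y'=(\pm|k|-\lambda)y+R,\qquad R=e^{-\lambda\zeta}(\chi r_\pm+\chi'u_\pm).$$
Integrate from the endpoint from which the homogeneous solution does not grow. This gives $\sup|y|\le\int|R|$, hence $\|y\|_{L^2}\le\delta\|R\|_{L^2}$.

Now $\hat w=(u_++u_-)/2$, and $w,\nabla w,j$ are bounded in $L^2(S_\delta)$ uniformly in $t$. Summing over $k$ and integrating in time yields
$$\|w\|_\lambda\le C\delta\|j\|_\lambda+C_\delta e^{-\lambda\delta/2}.\tag{5.2}$$

*Step 3: conclusion.* For small $\delta$, (5.1) and (5.2) give
$$\Big\|\Big(\int U\,dv\Big)^{1/2}\Big\|_\lambda\le C_\delta e^{-\lambda\delta/2}.$$
Letting $\lambda\to\infty$, we find $U=0$ for $\zeta<\delta/2$.

The set of heights up to which $F=c\mu e^{-\Phi}$ is closed under increasing limits, and we have shown that it has no largest element. So the identity holds in all of $\Omega$, and at each time
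$$-\Delta\phi=\sqrt{2\pi}\,c\,e^{-\phi-gz}.$$
The potential $\phi$ is bounded because $\rho\lesssim e^{-gz}$. Choose $M$ with $c_M=c$; then $\phi_M$ solves the same equation. The right side is nonincreasing in $\phi$, so testing the difference with $\phi-\phi_M$ gives $\phi=\phi_M$. ∎

## 6. Convergence to equilibrium

Let $F$ be a bounded weak solution. Under (D) we have $J=N\le2\pi\|F\|_\infty$, so $F$ also satisfies $(\mathrm D_K)$ for a large $K$. Thus $N\le K$ in all cases. Since $\mathcal H_K\ge-K\sqrt{2\pi}/g$, inequality (0.4) gives $\int_0^\infty\mathcal D\,dt<\infty$.

### 6.1. The weak limit

Let $t_n\to\infty$ and $F_n(t)=F(t+t_n)$. The functions $F_n(t)$ are bounded, tight, and weakly equicontinuous in time. Along a subsequence, $F_n(t)$ converges weakly in $L^1$ and $\nabla\phi_n(t)$ converges in $L^2$, locally uniformly in $t$. Also $N_n$ converges weakly-$*$.

Because $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$,
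$$F_n-N_n\mu\to0\quad\text{in }L^1_{\rm loc}(dt;L^1(\gamma_+,d\gamma)).\tag{6.1}$$
The limit therefore satisfies the hypotheses of Theorem 3. It equals $F_M$ for some $M$, and $N_n\rightharpoonup c_M$.

Under (R), $c_M=K$. Under the other laws the mass is nonincreasing by (1.6), and tightness shows that $M$ is its limit. In every case $M$ does not depend on the subsequence.

### 6.2. Absence of oscillations in the flux

**Proposition 6.** $N_n\to c_M$ in $L^1_{\rm loc}(\mathbb R\times\mathbb T^2)$.

*Proof.* By time translation it suffices to work on $P=(-1,1)\times\mathbb T^2$.

*Step 1: reduction to smooth fields.* We use the averaging lemma of [DL2]: if $F_n$ and $S_n$ are bounded in $L^2_{\rm loc}$ and $(\partial_t+v\cdot\nabla_x)F_n=\operatorname{div}_vS_n$, then averages of $F_n$ against functions in $C_c^\infty(dv)$ are relatively compact in $L^2_{\rm loc}$. With the energy bound and (1.3), this gives $\rho_n\to\int F_M\,dv$ in $L^{3/2}_{\rm loc}$ up to the wall. Hence
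$$\varepsilon_n:=\nabla\phi_n-\nabla\phi_M\to0\quad\text{in }L^{3/2}\big((-2,2);W^{1,3/2}(\mathbb T^2\times(0,1))\big).\tag{6.2}$$

For each $n$, mollify $\phi_n$ and solve the linear problem on $(-2,2)$ with the same initial datum and the same incoming trace $N_n\mu$. By Lemma 2, a sufficiently fine mollification preserves (6.1) and (6.2). We may therefore assume that the fields are smooth and that $F_n$ is constant along characteristics.

The maximal function inequality and (6.2) provide functions $m_n\ge|\varepsilon_n|$ with $m_n\to0$ in $L^{3/2}$ and
$$|\varepsilon_n(t,x)-\varepsilon_n(t,y)|\le|x-y|\big(m_n(t,x)+m_n(t,y)\big).\tag{6.3}$$

*Step 2: good trajectories.* A trajectory arriving at the wall at $p=(t,x_\parallel)$ with velocity $v$ left it at some $p_{\mathbf b}$ with some velocity $v_{\mathbf b}$. In the equilibrium field, $p_{\mathbf b}=p+q(v)$ with $q$ smooth.

Fix $v^0=(0,0,-u_0)$ with $u_0>0$ small. The corresponding equilibrium flight has duration, height and speed less than $\frac12$. Moreover $\mathsf L=\nabla q(v^0)$ is invertible: the flight time $T$ has derivative close to $2/(g+M)$ in $u_0$, and the horizontal block is $T(\pm\mathrm{Id}+O(T))$. Let $Q$ be a cube centred at $v^0$ with small side $r$.

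For $(p,v)\in P\times Q$, follow the trajectory of $\phi_n$ backward. Stop it when it meets the wall, or when its duration, height or speed reaches $1$. Let $I_n(p,v)$ be the time integral of $m_n$ along it. The flow carries $|v_3|\,dp\,dv\,ds$ to Lebesgue measure, so $\iint I_n\,dp\,dv\lesssim\|m_n\|_{L^1}\to0$. Choose $\eta_n\to0$ so slowly that the sets
$$Q_n(p)=\{v\in Q:I_n(p,v)\le\eta_n\}$$
satisfy $\int_P|Q\setminus Q_n(p)|\,dp\to0$.

By Gronwall's inequality, a trajectory with $v\in Q_n(p)$ stays within $C\eta_n$ of the equilibrium trajectory with the same data. It therefore meets the wall transversally, and
$$p_{\mathbf b}=p+q(v)+O(\eta_n),\qquad|v_{\mathbf b}|=|v|+O(\eta_n).\tag{6.4}$$

Now take $v,v'\in Q_n(p)$. By (6.3), the difference of the two trajectories solves a linear system. Its coefficients differ by $O(r+\eta_n)$ in $L^1(ds)$ from those of the equilibrium variational system at $v^0$. This holds until one of the trajectories meets the wall. The other does so within a further time $O(|v-v'|)$, during which its velocity is within $O(r+\eta_n)$ of the equilibrium launch velocity for $v^0$. Consequently,
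$$p_{\mathbf b}(v)-p_{\mathbf b}(v')=\mathsf L(v-v')+O\big((r+\eta_n)|v-v'|\big).\tag{6.5}$$

*Step 3: averaging.* Let $n$ be so large that $\eta_n\le r^2$. By (6.5), the map $v\mapsto\mathsf L^{-1}p_{\mathbf b}$ on $Q_n(p)$ has an inverse with Lipschitz constant at most $1+Cr$. By (6.4), $p_{\mathbf b}$ takes its values in
$$R(p)=p+q(v^0)+(1+Cr)\,\mathsf L(Q-v^0).$$
Since $F_n(p,v)=N_n(p_{\mathbf b})\mu(v_{\mathbf b})$, it follows that
$$\frac1{|Q|}\int_{Q_n(p)}\frac{F_n(p,v)}{\mu(v)}\,dv\le\frac{1+Cr}{|R(p)|}\int_{R(p)}N_n .$$
By (6.1), the left side differs from $N_n(p)$ by $o(1)$ in $L^1(P)$. The right side converges boundedly to $(1+Cr)c_M$. Thus
$$\limsup_{n\to\infty}\int_P(N_n-c_M)_+\,dp\le Cr .$$
Let $r\to0$. Since $N_n\rightharpoonup c_M$, the negative parts tend to zero as well. ∎

**Proof of Theorem 2.** By Lemma 1, the functions $F_n^2$ solve the Vlasov equation. By Proposition 6, any weak limit of $F_n^2$ is a bounded solution in the equilibrium field with incoming trace $c_M^2\mu^2$. That field is smooth and $\Phi_M'\ge g$, so every characteristic comes from the wall. The limit is therefore $F_M^2$.

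Equicontinuity makes this convergence valid at each time. Hence $F_n(0)\rightharpoonup F_M$ and $F_n(0)^2\rightharpoonup F_M^2$, so $F(t_n)\to F_M$ in $L^2_{\rm loc}$. Tightness and boundedness give convergence in every $L^p$ with $p<\infty$. The fields converge by Section 6.1. As the sequence $t_n$ was arbitrary, the whole solution converges.

Under (D), (1.6) gives $M=M_0$. Under $(\mathrm D_K)$, let $M(t)$ be the mass at time $t$. Then (0.4) gives
$$(M_0-M(t))\log K\le\mathcal H_1(F_0)-\mathcal H_1(F(t))\le\mathcal H_1(F_0)+\sqrt{2\pi}/g,$$
which proves (0.5). ∎
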